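# The lowest roof: a short proof of Alexandrov's convex cap theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every disk with a convex polyhedral metric is the upper boundary of a unique convex cap. The height function of the cap is the pointwise infimum of an explicit family of concave functions on the disk. Existence and uniqueness both rest on one comparison lemma, which follows from the fact that great-circle arcs of length at most $\pi$ are shortest. Vertical faces and degenerate caps are included.

## 1. Introduction

Let $D$ be a closed disk with a *convex polyhedral metric*. This means that $D$ is locally isometric to the plane or the half-plane, except at finitely many *vertices*. These are interior *cone points* of angle less than $2\pi$ and boundary *corners* of angle less than $\pi$. Either kind may be absent. All other points are *regular*.

A *convex cap* is a convex polytope $C\subset\{z\ge0\}\subset\mathbb R^3$, of dimension 2 or 3, that contains its orthogonal projection to the plane $z=0$. This projection is its *base*. The *upper boundary* of $C$ is:

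- $\partial C$ minus the interior of the base, if $\dim C=3$;
- $C$ itself, if $C$ is a horizontal polygon;
- two copies of $C$ glued along all edges except the base, if $C$ is a vertical polygon.

**Theorem (Alexandrov).** *The disk $D$ is isometric to the upper boundary of a convex cap. The cap is unique up to an isometry of $\mathbb R^3$.*

### Known proofs

Alexandrov [1, §5.1] doubles $D$ and applies his theorem on closed polytopes. That theorem rests on Cauchy's rigidity argument, invariance of domain, and a connectedness argument for spaces of metrics. See [5, 6] for recent accounts and [2] for another proof.

The simplest direct proofs I know are those of Volkov and Izmestiev. Both glue prisms over a geodesic triangulation of $D$, and the triangulation must change as the heights vary.

- Volkov [8] (see also [4, §5.2]) obtains existence by maximizing the sum of the heights among such complexes of nonnegative curvature. Raising the heights requires a delicate retriangulation.
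- Izmestiev [4] obtains existence and uniqueness by maximizing the total scalar curvature. He uses the finiteness of the set of geodesic triangulations, a flip algorithm, Schläfli's formula, a Hessian computation, and an analysis of maxima on the boundary of the space of heights.

Pogorelov [7] proved uniqueness for general convex caps by a maximum principle.

### What is new

The theorem is classical. What is new, to my knowledge, is the proof and the description it gives: *the height function of the cap is the least roof on $D$*, where roofs are defined in Section 3. There are three simplifications.

1. We descend through arbitrary concave functions. Every competitor is a local minimum of two functions, so no triangulation has to be maintained. The edges are found once, at the end.
2. The comparison of angles is proved by cutting, without differentiation.
3. Uniqueness needs only the non-strict comparison. Strictness comes from compressing the cap vertically.

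None of the tools listed above is quoted. We use elementary convexity, Euler's formula, the angle sum of a flat polygon, and the developing map of a simply connected flat surface.

Several ideas are borrowed. The scheme is Perron's method with test functions, as in [3]. Using heights as unknowns, and the half-plane argument in Lemma 7, go back to Volkov. Concavity of the height along geodesics is Liberman's observation, and comparing heights at a maximum point follows Pogorelov. The bound by the distance to the boundary, the argument for (2), and the angle conditions at vertical faces appear in [4], as does an infinitesimal form of Lemma 2. All the statements we need are proved below.

**Conventions.** A *geodesic* is a locally straight curve containing no vertices, except possibly its ends. A function is *concave* if it is continuous and concave along geodesics. For a continuous function it suffices to check this near regular interior points.

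## 2. Horizontal angles

Consider a flat cone or sector of any angle, divided into finitely many sectors of angle less than $\pi$. A *tent* is a concave function $f$ that is linear on each sector of such a subdivision. Its *slope* is the largest value of $|\nabla f|$. We write $f(t)$ for its value at the unit vector with polar angle $t$.

Given the subdivision, let $\chi$ be the function that is linear on each sector and equals 1 at the unit vectors of the dividing rays. Then $\chi(v)\ge|v|$, and $-\chi$ is a tent.

If $f$ has slope less than 1, the *horizontal metric* $ds^2-df^2$ is Euclidean on each sector. Its total angle at the apex is the *horizontal angle* $\omega(f)$. Equivalently, place each sector isometrically in $\mathbb R^3$ so that $f$ becomes the height, project it to the horizontal plane, and add the projected angles. A sector of angle $\alpha$, with values $a,b$ at its two bounding unit vectors, contributes

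$$\arccos\frac{\cos\alpha-ab}{\sqrt{(1-a^2)(1-b^2)}}.\tag{1}$$

If $f$ has slope 1, put $\omega(f)=\lim_{\lambda\uparrow1}\omega(\lambda f)$. (On a sector we assume here that $|f(t)|<1$ on both sides.) Such a tent cannot bend along a ray with $|f(t)|=1$, because the gradients on the two sides must coincide. So we may choose the dividing rays with $|f(t)|<1$, and (1) still applies.

For a fixed subdivision of this kind, $\omega$ is therefore continuous in $f$. A sector whose interior contains a direction with $f(t)=-1$ is vertical and contributes $\pi$.

**Lemma 1.** *Let $f$ be a tent of slope less than 1 on a sector $0\le t\le\alpha$, where $\alpha\le\pi$.*

*(a) If a linear function $\ell$ of slope less than 1 agrees with $f$ on both sides of the sector, then $\omega(f)\le\omega(\ell)$.*

*(b) If $f(\alpha)=-f(0)$, then $\omega(f)\le\pi$.*

*Proof.* Let $u$ develop the horizontal metric into the plane, with the apex at the origin. Then $(u,f)$ maps the unit arc to a path of length $\alpha$ on the unit sphere. Its longitude runs from $0$ to $\omega(f)$.

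If $0\le\beta<\omega(f)$, multiplying all longitudes by $\beta/\omega(f)$ strictly shortens the path. So the points with heights $f(0),f(\alpha)$ and longitudes $0,\beta$ are at spherical distance less than $\alpha$.

In (a), for $\beta=\omega(\ell)$, these points are the ends of a great-circle arc of length $\alpha$. In (b), for $\beta=\pi$, they are antipodal. In both cases their distance is at least $\alpha$, so $\beta\ge\omega(f)$. ∎

**Lemma 2 (comparison).** *If $f\le g$ are tents of slope less than 1 on a cone, then $\omega(f)\ge\omega(g)$.*

*Proof.* We cut $g$ down to $f$, as in the classical comparison of perimeters of nested convex polygons. Passing to a finite cover multiplies both horizontal angles by the same number, so assume that the cone angle exceeds $2\pi$.

Let $\sigma$ be a sector of the subdivision for $f$, and let $\ell$ be the linear function equal to $f$ on $\sigma$. Suppose $g(t_0)>\ell(t_0)$ for some $t_0\in\sigma$. Continue $\ell$ linearly in both angular directions, and let $I$ be the maximal interval around $t_0$ on which $g>\ell$.

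The concave function $g-\ell$ vanishes at the apex, so it cannot be positive on both boundary rays of a half-plane. Hence $I$ has length at most $\pi$. Concavity also gives $f\le\ell$ on $I$, and shows that $I$ contains all of $\sigma\cap\{g>\ell\}$.

Replace $g$ by $\ell$ on $I$. The result equals $\min(g,\ell)$ on a slightly larger interval, so it is a tent. It lies between $f$ and $g$ and equals $f$ on $\sigma$. By Lemma 1(a), the horizontal angle has not decreased. Doing this for each sector $\sigma$ turns $g$ into $f$. ∎

We also need a remark on edges. Let two half-planes in $\mathbb R^3$ share a nonvertical edge and lie weakly on opposite sides of the vertical plane through it. In the plane orthogonal to the edge, they rise from the horizontal at angles $\beta_1,\beta_2\in[-\pi/2,\pi/2]$. The height is intrinsically concave across the edge exactly when $\sin\beta_1+\sin\beta_2\le0$, that is, when $\beta_1+\beta_2\le0$. Thus:

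**(E)** *The height is intrinsically concave across a nonvertical edge if and only if the dihedral angle below the edge is at most $\pi$.*

Across a vertical edge the height is intrinsically affine.

## 3. The lowest roof

Put $\delta(x)=\operatorname{dist}(x,\partial D)$. A shortest path from an interior point to $\partial D$ neither passes through a cone point nor ends at a corner, since it could then be shortened. So it is a geodesic meeting $\partial D$ orthogonally.

**Lemma 3.** *The function $\delta$ is concave. Every concave function $g$ with $0\le g\le\delta$ is 1-Lipschitz, and at regular interior points near which it is affine,*

$$|\nabla g|\le g/\delta.\tag{2}$$

*Proof.* Let $x$ be a regular interior point. Slide a shortest path from $x$ to $\partial D$ parallel to itself. The lengths of the resulting paths define an affine function near $x$ that is at least $\delta$ and equals $\delta$ at $x$. Hence $\delta$ is concave.

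In all but countably many directions, the geodesic from $x$ can be continued for length $\delta(x)$. Since $g$ is concave and nonnegative along it, its initial derivative is at least $-g(x)/\delta(x)\ge-1$. Directional derivatives of a concave function are continuous in the direction, so this holds in all directions. Both claims about $g$ follow. ∎

We identify a small neighborhood of a point $p$ with a neighborhood of the apex of its tangent cone. A tent $f$ *touches $g$ from below at $p$* if $g\ge g(p)+f$ near $p$. A tent is *thin* if its slope is less than 1 and $\omega(f)<2\pi$.

**Definition.** A *roof* is a concave function $g$ on $D$, with $0\le g\le\delta$, such that no thin tent touches $g$ from below at a cone point $p$ with $g(p)<\delta(p)$.

If $g-g(p)$ coincides with a tent near $p$, we denote that tent by $g_p$. If also $g(p)<\delta(p)$, then $g_p$ has slope less than 1 by (2). In that case Lemma 2 shows that

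$$\text{the roof condition at $p$ is equivalent to }\ \omega(g_p)\ge2\pi.\tag{3}$$

The function $\delta$ is a roof, so we can define

$$h(x)=\inf\{g(x): g\text{ is a roof}\}.$$

**Lemma 4.** *The function $h$ is a roof.*

*Proof.* It is concave and 1-Lipschitz, and $0\le h\le\delta$. Suppose that $h(p)<\delta(p)$ at a cone point $p$, and that $h\ge h(p)+f$ on a small closed ball of radius $r$ about $p$, with $f$ thin.

Choose $\varepsilon>0$ so that $f-\varepsilon\chi$ is thin. Then choose a roof $g$ with $g(p)<\min(\delta(p),\,h(p)+\varepsilon r)$. On the boundary of the ball,

$$g\ge h\ge h(p)+f\ge g(p)+f-\varepsilon\chi.$$

Since $g$ is concave along radii, $g\ge g(p)+f-\varepsilon\chi$ on the whole ball. This is impossible for a roof. ∎

## 4. Uniqueness

Suppose $D$ is isometric to the upper boundary of a cap $C$. Write the resulting map as $F=(u,k):D\to\mathbb R^2\times\mathbb R$.

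**Proposition 5.** *The height function $k$ equals $h$.*

*Proof.* Clearly $0\le k\le\delta$, and $k$ is concave by (E). If $p$ is a cone point with $k(p)<\delta(p)$, then by (2) no face at $F(p)$ is vertical. The projections of these faces tile a neighborhood of $u(p)$, so $\omega(k_p)=2\pi$. By (3), $k$ is a roof. Hence $h\le k$.

Now fix $0<\lambda<1$. The function $\lambda k-h$ is convex on every face of the upper boundary. So it attains its maximum at a point $p$ for which $F(p)$ is a vertex of $C$. Suppose the maximum is positive. Then $p\notin\partial D$, so $p$ is a cone point. Moreover $h(p)<\delta(p)$, and $\lambda k_p$ touches $h$ from below at $p$. But

$$ds^2-\lambda^2dk^2=|du|^2+(1-\lambda^2)\,dk^2$$

is the metric of the cap obtained by compressing $C$ vertically by the factor $\sqrt{1-\lambda^2}$. Thus $\omega(\lambda k_p)$ is the sum of the face angles at a vertex of a convex polytope or a doubled convex polygon. This sum is less than $2\pi$. So $\lambda k_p$ is thin, contradicting Lemma 4.

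Hence $\lambda k\le h$. Letting $\lambda\to1$ gives $k\le h$. ∎

The distance $|u(x)-u(y)|$ is the least length of a path from $x$ to $y$ measured by $|du|^2=ds^2-dh^2$. Indeed, the segment from $u(x)$ to $u(y)$ lifts to the top of $C$, and the lift can be joined to $x$ and $y$ by vertical segments in the upper boundary. So $D$ determines all the distances $|F(x)-F(y)|$. It therefore determines $C=\operatorname{conv}F(D)$ up to an isometry of $\mathbb R^3$. This proves uniqueness.

## 5. Existence

### 5.1. The lowest roof is piecewise affine

A *ruling* is a geodesic along which $h$ is affine.

**Lemma 6.** *There are finitely many rulings, called creases, that join vertices and have disjoint simple interiors in the interior of $D$, such that $h$ bends along each crease and is locally affine at all other regular points. No ruling crosses a crease.*

*Proof.* Let $B$ be a closed flat disk or flat cylinder in the interior of $D$, containing no vertices. For an affine function $\ell$ on $B$,

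$$\ell>h\text{ on }\partial B\quad\Longrightarrow\quad\ell\ge h\text{ on }B,\tag{4}$$

because replacing $h$ by $\min(h,\ell)$ on $B$ gives a roof.

*Step 1: every regular point $x$ lies inside a ruling.* If $x\in\partial D$, take a piece of the boundary. Otherwise take a small round disk $B$ about $x$. By (4) and the separation theorem, $(x,h(x))$ does not lie above the convex hull of the graph of $h|_{\partial B}$. So $x$ is a convex combination $\sum c_ix_i$ of points $x_i\in\partial B$, with all $c_i>0$ and $h(x)\le\sum c_ih(x_i)$. By concavity, $h$ is affine on the convex hull of the $x_i$. This hull contains a segment with $x$ inside.

*Step 2: creases.* Let $Z$ be the set of regular interior points near which $h$ is not affine. Let $\gamma$ be a ruling with a point $x\in Z$ inside it. We claim that no regular point $y$ of $\gamma$, even an endpoint, lies inside a ruling transversal to $\gamma$.

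Suppose one does. Develop a thin convex strip around a piece of $\gamma$ that contains $y$ and has $x$ inside. On the strip take an affine function $\ell\ge h$ with $\ell(x)=h(x)$. The set $\{h=\ell\}$ is convex and contains every ruling in the strip whose interior it meets. So it contains our piece of $\gamma$ and a transversal segment through $y$. Their convex hull is a neighborhood of $x$, contradicting $x\in Z$.

By the claim and Step 1, $\gamma$ can be prolonged as a ruling at any regular interior endpoint. It cannot reach a regular boundary point. Its interior lies in $Z$, and no ruling crosses it, not even $\gamma$ itself. Call these maximal rulings *creases*. Their interiors are disjoint and cover $Z$.

*Step 3: every crease ends at vertices in both directions.* Otherwise it can be followed forever, so the bounded function $h$ has a constant value $c$ on it. Cover $D$ by finitely many flat triangles. In each of them the crease lies on the boundary of the convex set $\{h\ge c\}$, because a concave function is constant near an interior local minimum. So the image of the crease has finite length, and the crease is a closed geodesic.

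A neighborhood of it is then a flat cylinder. On each parallel closed geodesic $h$ is concave, hence constant. So $h$ is a concave function of the transversal coordinate, and (4) forces this function to be affine. This contradicts the definition of $Z$.

*Step 4: there are finitely many creases.* Any $e$ creases form a plane graph on the $n$ vertices of $D$. Its bounded regions are flat. By the angle sum formula, each simply connected one has at least three sides, so there are at most $2e/3$ of those. Euler's formula gives $e\le n+2e/3$, so $e\le3n$. ∎

Thus the tent $h_p$ is defined at every point $p$, and it bends exactly along the creases at $p$. As noted in Section 2, the derivative of $h$ along a crease has absolute value less than 1. If no crease ends at a cone point $p$, then $h_p=0$, since the cone carries no nonzero parallel vector field.

### 5.2. Its horizontal angles

**Lemma 7.** *At every interior point $p$ we have $\omega(h_p)\le2\pi$, with equality if $h(p)<\delta(p)$.*

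*Proof.* At a regular point, $h_p$ is linear on two complementary half-planes, so $\omega(h_p)=2\pi$. Let $p$ be a cone point and put $f=h_p$. By Lemma 4 and (3), it suffices to rule out $\omega(f)>2\pi$.

Assume $\omega(f)>2\pi$. Then $f\ne0$, so some crease ends at $p$, and $h(p)>0$ by (2). If $f$ were linear on a half-plane, Lemma 1(b), applied to that half-plane and to its complement, would give $\omega(\lambda f)\le2\pi$ for all $0<\lambda<1$. So the creases divide the cone into sectors of angle less than $\pi$.

Take $\chi$ for this subdivision. Since $f$ bends along every dividing ray, $f+\varepsilon\chi$ is a tent for small $\varepsilon>0$. On a small ball of radius $2r$ about $p$, replace $h$ by

$$g=\min\bigl(h,\ h(p)-\varepsilon r+f+\varepsilon\chi\bigr).$$

This changes nothing at distance $r$ or more from $p$. So for small $\varepsilon$ we obtain a concave function $g$ on $D$ with $0\le g\le h$ and $g(p)<h(p)\le\delta(p)$.

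The tent $g_p=f+\varepsilon\chi$ has slope less than 1 by (2), and $\omega(g_p)>2\pi$ for small $\varepsilon$ by continuity. By (3), $g$ is a roof. This contradicts $g(p)<h(p)$. ∎

### 5.3. Assembling the cap

The creases and vertices cut $D$ into relatively open connected pieces, on each of which $|\nabla h|$ is constant. Call a piece a *wall* if $|\nabla h|=1$ on it. Let $X$ be the complement of the walls. It is compact and contains all creases and vertices. We show that $X$, with the horizontal metric $ds^2-dh^2$, is the base of the desired cap, and that the walls form its vertical faces.

*Step 1: $X$ is connected and simply connected.* If $h(y)=\delta(y)>0$, call any shortest path from $y$ to $\partial D$ a *plumb line* from $y$. Since $h$ is 1-Lipschitz, it falls at unit rate along a plumb line. So a plumb line is a ruling, and it neither crosses nor follows a crease. Apart from its top, it therefore lies in a wall and runs along $-\nabla h$.

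Conversely, $h=\delta$ on the walls by (2). From a point $x$ of a wall, follow $\nabla h$ to the first point $\tau(x)$ of $X$, which exists because $h$ is bounded. Then $\tau(x)$ is the unique point of $X$ with a plumb line through $x$. For $x\in X$ put $\tau(x)=x$.

A limit of plumb lines is a plumb line or a point. So $\tau$ has closed graph and is continuous. Thus $X$ is a retract of the disk $D$, which proves the claim.

*Step 2: in the horizontal metric, $X$ is locally isometric to convex subsets of the plane.* Let $p\in X$ be an interior point of $D$. The creases divide a small ball about $p$ into sectors. Suppose $m$ of them lie in walls, and let $\alpha$ be the total horizontal angle of the others.

The plumb lines from the points of a wall sector are parallel and do not cross its sides. Passing to the limit, we see that exactly one plumb line from $p$ starts inside that sector. So there are $m$ plumb lines from $p$, and each contributes $\pi$ to $\omega(h_p)$. Lemma 7 gives $m\pi+\alpha\le2\pi$. There are three cases.

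- If $m=0$, then $h(p)<\delta(p)$, so $\alpha=2\pi$. Near $p$, the space $X$ is a flat disk.
- If $m=1$, then $X$ near $p$ is a sector of angle $\alpha\le\pi$, or a single ray.
- If $m=2$, then $\alpha=0$. Near $p$, the space $X$ consists of two rays, so it is an interval.

Now let $p\in X\cap\partial D$. If $p$ is regular, $X$ is a half-disk near $p$. Suppose $p$ is a corner. Plumb lines starting near $p$ are short, so every wall sector at $p$ adjoins a side of the corner. A single wall sector cannot fill the corner, since $h$ vanishes on both sides. What remains is therefore one ray or one sector. Its horizontal angle is at most $\pi$, by Lemma 1(b) applied to $\lambda h_p$ with $\lambda\uparrow1$.

*Step 3: the base.* By Steps 1 and 2, $X$ is either an arc or a simply connected flat surface with locally convex boundary. In the second case, the developing map sends shortest paths to straight segments of the same length, so it preserves distances. In both cases we obtain an isometry $u:X\to P$ onto a segment or a convex polygon $P\subset\mathbb R^2$.

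The function $H=h\circ u^{-1}$ on $P$ is nonnegative and piecewise affine. Define

$$C=\{(w,z):w\in P,\ 0\le z\le H(w)\},\qquad F=(u\circ\tau,\ h):D\to C.$$

On each piece that is not a wall, $F$ is a local isometry, because $|du|^2+dh^2=ds^2$. The plumb lines hanging from one side of a crease sweep out a right trapezoid, possibly a triangle. The map $F$ takes it isometrically to the vertical trapezoid under the image of the crease. These finitely many trapezoids cover the walls. Hence $F$ is continuous and preserves the lengths of curves.

*Step 4: the cap.* Suppose $P$ is a polygon. By (E), $H$ is concave, so $C$ is a convex cap. By Step 2, a point of $X$ over the interior of $P$ has no plumb line. A point of $X$ over $\partial P$ has exactly one, unless it lies on $\partial D$ and so has height zero. Thus $F$ maps $D$ bijectively onto the graph of $H$ together with the vertical segments below it over $\partial P$. This set is the upper boundary of $C$, and $F$ is an isometry onto it. The horizontal cap is the case $H=0$.

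Suppose $P$ is a segment. By Step 2, every inner point of the arc $X$ has two plumb lines, one on each side. Each end has one plumb line or lies on $\partial D$. So $D$ consists of two copies of the vertical polygon $C$, glued along all edges except the base. At an inner vertex of the graph of $H$, twice the angle of $C$ is the total angle of $D$ at that point, which is at most $2\pi$. Hence $C$ is convex, and $D$ is its upper boundary.

This proves existence and completes the proof of the theorem. ∎
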